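\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Fourier concentration of DNFs without the switching lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2021 Lecomte and Tan showed that $s^{O(\log\log k)}$ coefficients carry
almost all the Fourier weight of a size-$s$ read-$k$ DNF. We prove their
theorem, with the same dependence on the error, in about two pages. The proof
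assumes only Parseval's identity and convexity. It needs no switching lemma, no
encoding argument, and no prior bound on the Fourier tail.

Everything follows from one identity about the hitting sets of the terms that a
fixed input satisfies.
\end{abstract}

\section{Introduction}

How many monomials does it take to approximate a DNF formula? Mansour gave a
nearly polynomial upper bound~\cite{Man92} and predicted a polynomial
one~\cite{Man94}.
\bigskip

\noindent{\bf Mansour's theorem.} {\it A DNF with $s$ terms has all but $\eps$
of its Fourier weight on $(s/\eps)^{O(\log\log(s/\eps)\log(1/\eps))}$
coefficients.}
\bigskip

\noindent{\bf Mansour's conjecture.} {\it For each fixed $\eps$, a number of
coefficients polynomial in $s$ is enough.}
\bigskip

Lecomte and Tan~\cite{LT21} refined Mansour's theorem for \emph{read-$k$} DNFs,
those in which no variable belongs to more than $k$ terms. Our main contribution
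is a short, self-contained proof of their result.

\begin{maintheorem}[\cite{LT21}]\label{thm:main}
Any DNF of size $s$ and read $k$ is $\eps$-concentrated on
$(s/\eps)^{O(\log\log k\,\log(1/\eps))}$ coefficients.
\end{maintheorem}

As $k\le s$, this includes Mansour's theorem. The earlier bounds for read-$k$
DNFs at constant error were $s^{O(16^k)}$, due to Klivans, Lee and
Wan~\cite{KLW10}, and $s^{O(k^{3/2})}$, due to Servedio and Tan~\cite{ST19}.

The proof in~\cite{LT21} uses two switching lemmas. The first is
H{\aa}stad's~\cite{Has87}, which enters through the quoted fact that DNFs are
concentrated on low degrees. The second is a new variant, proved with an encoder
and a decoder in the style of Razborov~\cite{Raz95}. The coefficients are then
grouped by their typical cover size, and each group gets a $1$-norm and a
$2$-norm estimate. Our proof dispenses with both switching lemmas and with the
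grouping.

Lecomte and Tan also proved Mansour's conjecture for read up to
$\tilde\Theta(\log\log s)$. One more page recovers this second theorem, in the
exponentially larger range that they conjectured.

\begin{maintheorem}\label{thm:small}
Any DNF of size $s$ and read $O(\log s/(\log\log s)^2)$ is $\eps$-concentrated
on $(s/\eps)^{O(\log(1/\eps))}$ coefficients.
\end{maintheorem}

Still larger ranges are now known, as we discuss next. In both theorems, only
the proof is new.

\subsection{Other related work}

The closest recent work is that of Correia~\cite{Cor26}. It gives a weighted
moment bound of order $1+1/(4+\log k)$ for the Fourier coefficients of a
read-$k$ DNF, which implies $\sum_{|S|\le d}|\wh f(S)|^{3/2}\le O(\log 2k)^d$.
Gheorghiu~\cite[Section~1.4]{Ghe26} observes that this bound and Tal's Fourier
tail bound~\cite{Tal17} yield Theorem~\ref{thm:main}, even with $2s$ in place of
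$s/\eps$. Our proof ends in the same way: Lemma~\ref{lem:moment} is a version of
Correia's bound, and Fact~\ref{fact:threshold} is the step that Gheorghiu uses.
That route, however, combines two separate theorems, and Tal's rests on a
switching lemma. Here the moment bound and the tail bound each follow in a few
lines from the same elementary inequality.

Wu and Peng~\cite{WP26} and Gajulapalli and Saraogi~\cite{GS26} prove Mansour's
conjecture for read up to $s^{O(1/\log\log s)}$, far beyond
Theorem~\ref{thm:small}. We do not recover their results.\footnote{Our
description of \cite{Cor26,WP26,GS26} relies on the account in~\cite{Ghe26}. We
have not seen the proofs in those three papers.} Read-$k$ DNFs have also been
studied through their Fourier entropy, which is at most the total influence
times $O(\log k)$ by Shmalo~\cite{Shm26}, and times $O(\log\log k)$
by~\cite{Cor26}. An entropy bound alone gives concentration with $1/\eps$ rather
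than $\log(1/\eps)$ in the exponent.

\subsection{Our techniques}

Instead of restricting or changing an input $x$, we hold it fixed and delete
terms from the formula. After we delete all terms that meet a set $Z$ of
variables, the formula is false at $x$ exactly when $Z$ hits every term that $x$
satisfies.

\paragraph{One identity.} A greedy scan of the satisfied terms partitions these
hitting sets into subcubes. Lemma~\ref{lem:identity} records the partition as an
identity in $x$ and $Z$.

\paragraph{Two ways to sum it.} The alternating sum over $Z\subseteq S$ bounds
the Fourier coefficient at $S$, and also the Fourier weight on supersets of $S$,
by a quantity $q_S$ (Lemma~\ref{lem:derivative}). The average over a random $Z$
controls all the $q_S$ together, because the probabilities of disjoint events
add up to at most $1$ (Lemma~\ref{lem:kraft}).

\paragraph{Concluding with two choices of a parameter.} The density of the
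random set is governed by a free parameter $\theta$. For a DNF of width $w$,
taking $\theta=1/w$ gives the tail bound, and taking $\theta\approx1/\log k$
gives the moment bound.
\medskip

Several ingredients are borrowed. The idea of covering $S$ by satisfied terms
and tracking the size of their union comes from~\cite{LT21}, and each estimate
in Fact~\ref{fact:basic} has a counterpart there. The scan is a form of the
textbook search tree for hitting sets~\cite{DF99}, and is related to the
canonical decision tree of switching lemma proofs. Lemma~\ref{lem:kraft} is a
Kraft inequality for that tree. Using derivatives to bound Fourier tails is also
standard; see~\cite{Tal17}.

\section{Preliminaries}

Logarithms are in base $2$, inputs $x\in\bits^n$ are uniform, and
$0<\eps\le1/2$. In Theorem~\ref{thm:main}, $\log\log k$ stands for
$\log\log(k+3)$, so that small values of $k$ make sense.

\subsection{Fourier coefficients and derivatives}

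For $h:\bits^n\to\mathbb{R}$ and $S\subseteq[n]$, write
$x^S=\prod_{i\in S}x_i$, $\wh h(S)=\E[h(x)x^S]$ and $\|h\|_1=\E|h(x)|$.
Parseval's identity states that $\sum_S\wh h(S)^2=\E[h^2]$; see~\cite{OD14}. The
function $h$ is \emph{$\eps$-concentrated} on a family $\calS$ when
$\sum_{S\notin\calS}\wh h(S)^2\le\eps$. It is $\eps$-concentrated on $N$
coefficients when some such family has at most $N$ members.

The \emph{derivative} of $h$ with respect to $S$ is
\[
D_Sh(x)=\E_{y\in\bits^S}\bigl[y^S\,h(y,x_{[n]\setminus S})\bigr]
       =\sum_{A\supseteq S}\wh h(A)\,x^{A\setminus S}.
\]
The first expression shows that $\|D_Sh\|_1\le\|h\|_1$, and that $D_Sh=0$ if $h$
ignores some variable of $S$.

\begin{fact}\label{fact:derivative}
If $|h|\le1$, then both $|\wh h(S)|$ and $\sum_{A\supseteq S}\wh h(A)^2$ are at
most $\|D_Sh\|_1$.
\end{fact}
\begin{proof}
They equal $|\E[D_Sh]|$ and $\E[(D_Sh)^2]$ respectively, and $|D_Sh|\le1$.
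\end{proof}

\begin{fact}\label{fact:threshold}
Suppose that $|h|\le1$, that $h$ is $(\eps/2)$-concentrated on $\calS$, and that
$\sum_{S\in\calS}|\wh h(S)|^{3/2}\le M$. Then $h$ is $\eps$-concentrated on
$(2M/\eps)^4$ coefficients.
\end{fact}
\begin{proof}
Keep the sets $S\in\calS$ with $|\wh h(S)|\ge\tau:=(\eps/(2M))^2$. By Parseval
there are at most $\tau^{-2}$ of them. The rest of $\calS$ has weight at most
$\sqrt\tau\,M=\eps/2$.
\end{proof}

\subsection{DNFs}

A DNF of \emph{size} $s$ is a function
$f=T_1\vee\dots\vee T_s:\bits^n\to\{0,1\}$, where each \emph{term} $T_j$ is a
conjunction of literals on distinct variables. We also write $T_j$ for the set
of those variables. The DNF has \emph{width} $w$ if $|T_j|\le w$ for all $j$.
The width $w\ge1$ and the read $k\ge1$ are only used as upper bounds.

\begin{fact}\label{fact:width}
Let $f'$ consist of the terms of $f$ that have at most
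$\lceil\log(4s/\eps)\rceil$ variables. If $f'$ is $(\eps/4)$-concentrated on
$\calS$, then $f$ is $\eps$-concentrated on $\calS$.
\end{fact}
\begin{proof}
A union bound gives $\E[(f-f')^2]\le\eps/4$. By Parseval and the triangle
inequality, the coefficients of $f$ outside $\calS$ have Euclidean norm at most
$\sqrt\eps/2+\sqrt\eps/2$.
\end{proof}

Deleting terms does not increase the read, so it is enough to prove bounds in
terms of width. From now on we fix a DNF $f$ of width $w$ and read $k$, and work
with
\[
g=1-f.
\]
Since $\wh f(S)=-\wh g(S)$ for $S\ne\emptyset$, passing from $g$ back to $f$
costs at most one coefficient.

\section{Hitting sets and certificates}

Call $Z\subseteq[n]$ a \emph{hitting set for $x$} if it meets every term that
$x$ satisfies. The indicator of this event is
\[
g_Z(x)=\prod_{j\,:\,T_j\cap Z=\emptyset}\bigl(1-T_j(x)\bigr).
\]
Note that $g_\emptyset=g$, and that the function $g_Z$ ignores the variables in
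$Z$.

\begin{definition}
Let $Z$ be a hitting set for $x$. Start with $R=J=\emptyset$, and for
$j=1,\dots,s$ do the following:
\begin{quote}
if $x$ satisfies $T_j$ and $T_j\cap R=\emptyset$, add $j$ to $J$ and add the
elements of $Z\cap T_j$ to $R$.
\end{quote}
The final pair $c=(R_c,J_c)$ is the \emph{certificate} of $Z$ at $x$. Put
$U_c=\bigcup_{j\in J_c}T_j$. Let $\Pi_x$ be the set of certificates at $x$, as
$Z$ ranges over the hitting sets for $x$.
\end{definition}

By construction, $R_c=Z\cap U_c$, and $R_c$ is itself a hitting set for $x$.
Each chosen term meets $Z$ and avoids the elements added before it, so
\begin{equation}\label{eq:partition}
\text{the sets $T_j\cap R_c$, for $j\in J_c$, are nonempty and partition $R_c$.}
\end{equation}

\begin{lemma}\label{lem:identity}
For every $x$ and every $Z\subseteq[n]$,
\begin{equation}\label{eq:identity}
g_Z(x)=\sum_{c\in\Pi_x}\One[Z\cap U_c=R_c].
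\end{equation}
\end{lemma}
\begin{proof}
Suppose $Z\cap U_c=R_c$, where $c$ is the certificate at $x$ of some $Z'$. Then
$Z$ is a hitting set, since it contains $R_c$. The scan of $Z'$ inspects $Z'$
only inside $U_c$, where it agrees with $Z$, so $c$ is the certificate of $Z$ as
well. Hence a hitting set is counted exactly once, by its own certificate, and
no other set is counted.
\end{proof}

\begin{definition}
For a certificate $c$, let $p_c=\Pr_x[c\in\Pi_x]$. For $S\subseteq[n]$, let
\[
\calC(S)=\Bigl\{c\in\bigcup\nolimits_x\Pi_x: R_c\subseteq S\subseteq U_c\Bigr\}
\qquad\text{and}\qquad
q_S=\sum_{c\in\calC(S)}p_c .
\]
\end{definition}

Our first use of \eqref{eq:identity} is to sum it with alternating signs.

\begin{lemma}\label{lem:derivative}
Both $|\wh g(S)|$ and $\sum_{A\supseteq S}\wh g(A)^2$ are at most $q_S$.
\end{lemma}
\begin{proof}
Let $h=\sum_{Z\subseteq S}(-1)^{|Z|}g_Z$. Every summand with $Z\ne\emptyset$
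ignores a variable of $S$, so $D_Sh=D_Sg$.

Now substitute \eqref{eq:identity} into $h$. A certificate $c$ can contribute
only if $R_c\subseteq S$. It then contributes through the sets $Z=R_c\cup Y$
with $Y\subseteq S\setminus U_c$, whose signs cancel unless $S\subseteq U_c$.
Therefore
\[
h(x)=\sum_{c\in\calC(S)}(-1)^{|R_c|}\,\One[c\in\Pi_x].
\]
So $\|D_Sg\|_1=\|D_Sh\|_1\le\|h\|_1\le q_S$, and Fact~\ref{fact:derivative}
applies.
\end{proof}

\section{How much probability can the certificates carry?}

We start with three simple estimates.

\begin{fact}\label{fact:basic}
For every $S\subseteq[n]$ and $c\in\calC(S)$:
\begin{enumerate}[(i)]
\item $|U_c|\le w|S|$;
\item $p_c\le2^{-|U_c|}$;
\item $|\calC(S)|\le(k+1)^{|S|}$.
\end{enumerate}
\end{fact}
\begin{proof}
(i) By \eqref{eq:partition}, $|J_c|\le|R_c|\le|S|$.
(ii) If $c\in\Pi_x$, then $x$ satisfies $T_j$ for all $j\in J_c$, which
determines $x$ on $U_c$.
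(iii) For each $i\in S$, record either that $i\notin R_c$, or the unique
$j\in J_c$ with $i\in T_j$. There are at most $k+1$ options for each $i$, and by
\eqref{eq:partition} the record determines $c$.
\end{proof}

Our second use of \eqref{eq:identity} is to average it over a random $Z$.

\begin{lemma}\label{lem:kraft}
For every $\theta>0$,
\[
\sum_{S\subseteq[n]}(\theta/3)^{|S|}\sum_{c\in\calC(S)}p_c\,2^{-\theta|U_c|}\le1.
\]
\end{lemma}
\begin{proof}
Let $\lambda=\theta/3$, so that $1+2\lambda\le1+\theta\ln2\le2^\theta$. Put each
variable in $Z$ independently with probability $\lambda/(1+2\lambda)$. Then
\[
\Pr_Z[Z\cap U_c=R_c]
=\frac{\lambda^{|R_c|}(1+\lambda)^{|U_c\setminus R_c|}}{(1+2\lambda)^{|U_c|}}
\ge2^{-\theta|U_c|}\sum_{S\,:\,R_c\subseteq S\subseteq U_c}\lambda^{|S|}.
\]
Averaging \eqref{eq:identity} over independent $x$ and $Z$ gives
$\sum_cp_c\Pr_Z[Z\cap U_c=R_c]\le1$. Insert the bound above and exchange the two
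sums.
\end{proof}

\section{Proof of the main theorems}

\subsection{The bound for every read}

We apply Lemma~\ref{lem:kraft} twice, first using the width and then using the
read.

\begin{lemma}\label{lem:tail}
For $0<\delta<1$, the function $g$ is $\delta$-concentrated on the sets of size
at most $6w\log(1/\delta)$.
\end{lemma}
\begin{proof}
Take $\theta=1/w$. By Fact~\ref{fact:basic}(i), $2^{-\theta|U_c|}\ge2^{-|S|}$
for $c\in\calC(S)$. So Lemmas~\ref{lem:derivative} and~\ref{lem:kraft} give
\[
\sum_A\Bigl(1+\frac1{6w}\Bigr)^{|A|}\wh g(A)^2
=\sum_S(6w)^{-|S|}\sum_{A\supseteq S}\wh g(A)^2
\le\sum_S(6w)^{-|S|}q_S\le1.
\]
Since $(1+1/y)^y\ge2$ for $y\ge1$, the factor multiplying $\wh g(A)^2$ on the
left exceeds $1/\delta$ whenever $|A|>6w\log(1/\delta)$.
\end{proof}

\begin{lemma}\label{lem:moment}
If $0<\theta\le1/\log(k+1)$, then $\sum_S(\theta/6)^{|S|}\,q_S^{1+\theta}\le1$.
\end{lemma}
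\begin{proof}
By the convexity of $y\mapsto y^{1+\theta}$ and Fact~\ref{fact:basic}(ii)
and~(iii),
\[
q_S^{1+\theta}\le|\calC(S)|^\theta\sum_{c\in\calC(S)}p_c^{1+\theta}
\le2^{|S|}\sum_{c\in\calC(S)}p_c\,2^{-\theta|U_c|}.
\]
Multiply by $(\theta/6)^{|S|}$, sum over $S$, and apply Lemma~\ref{lem:kraft}.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:main} in terms of width]\label{thm:main-width}
A DNF of width $w$ and read $k$ is $\eps$-concentrated on
$(\log(k+3))^{O(w\log(1/\eps))}$ coefficients.
\end{theorem}
\begin{proof}
Let $d=6w\log(2/\eps)$ and $\theta=1/\log(k+3)\le1/2$. By Lemma~\ref{lem:tail},
$g$ is $(\eps/2)$-concentrated on the sets of size at most $d$. As
$|\wh g(S)|\le\min(1,q_S)$, Lemma~\ref{lem:moment} gives
\[
\sum_{|S|\le d}|\wh g(S)|^{3/2}\le\sum_{|S|\le d}q_S^{1+\theta}
\le\bigl(6\log(k+3)\bigr)^d .
\]
By Fact~\ref{fact:threshold}, $f$ is $\eps$-concentrated on
$1+(2/\eps)^4(6\log(k+3))^{4d}$ coefficients.
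\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:main-width} with error $\eps/4$ to the DNF $f'$ of
Fact~\ref{fact:width}. The number of coefficients is
$(\log(k+3))^{O(\log(s/\eps)\log(1/\eps))}
=(s/\eps)^{O(\log\log(k+3)\log(1/\eps))}$.
\end{proof}

\subsection{A polynomial bound for small read}

The proof of Theorem~\ref{thm:main} is complete, and we turn to
Theorem~\ref{thm:small}. Here we want to use Lemma~\ref{lem:kraft} with a
constant $\theta$. We will see that the factor $k+1$ in
Fact~\ref{fact:basic}(iii) only has to be paid for variables that occur in short
terms. There are few such variables, and the next lemma shows that $g$ has low
degree in them, up to a small error.

\begin{lemma}\label{lem:localtail}
Let $m\ge k+1$ and $0<\delta\le1/2$, and let $B\subseteq[n]$ have size at most
$m\ln(1/\delta)$. Then $g$ is $\delta$-concentrated on the sets $A$ with
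$|A\cap B|\le36\log m\log(1/\delta)$.
\end{lemma}
\begin{proof}
Take $\theta=1/\log m$. If $q_S>m^{-|S|}$ then $q_S^\theta>2^{-|S|}$, so in all
cases $q_S\le m^{-|S|}+2^{|S|}q_S^{1+\theta}$. By Lemmas~\ref{lem:derivative}
and~\ref{lem:moment},
\[
\sum_A\Bigl(1+\frac\theta{12}\Bigr)^{|A\cap B|}\wh g(A)^2
\le\sum_{S\subseteq B}\Bigl(\frac\theta{12}\Bigr)^{|S|}q_S
\le\Bigl(1+\frac1m\Bigr)^{|B|}+1\le\frac1\delta+1\le\frac1{\delta^2}.
\]
The factor multiplying $\wh g(A)^2$ exceeds $\delta^{-3}$ whenever
$|A\cap B|>36\log m\log(1/\delta)$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:small} in terms of width]\label{thm:small-width}
A DNF of width $w$ and read $k$ is $\eps$-concentrated on
$2^{O((w+k\log^2k)\log(1/\eps))}$ coefficients.
\end{theorem}
\begin{proof}
We may assume $k\ge2$. We may also assume $\E[g]>\eps$, since otherwise $g$ has
total Fourier weight at most $\eps$. In particular no term is empty. Call a term
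\emph{short} if it has at most $t=2k\log k$ variables, and let $B$ be the union
of the short terms.

Take a maximal family of pairwise disjoint short terms, and let $r$ be its size.
These terms are satisfied independently, so $\eps<(1-2^{-t})^r$ and hence
$r\le2^t\ln(1/\eps)$. Every short term meets the family, so there are at most
$rtk$ short terms. Thus $|B|\le m\ln(1/\eps)$ for $m=kt^22^t$. By
Lemmas~\ref{lem:tail} and~\ref{lem:localtail} with $\delta=\eps/4$, the function
$g$ is $(\eps/2)$-concentrated on
\[
\calS=\{S:|S|\le d,\ |S\cap B|\le b\},
\qquad d=6w\log(4/\eps),\quad b=36\log m\log(4/\eps).
\]

Fix $S\in\calS$. A certificate $c\in\calC(S)$ is determined by three choices.
\begin{itemize}
\item The set $R_c\subseteq S$, for which there are at most $2^d$ options.
\item The short terms in $J_c$. By \eqref{eq:partition} we can assign them to
distinct variables of $S\cap B$ that they contain, so there are at most
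$(k+1)^b$ options.
\item The set $J'$ of the other terms in $J_c$, chosen among the at most $kd$
terms that meet $S$. Double counting gives $k|U_c|\ge t|J'|$, that is,
$2^{-|U_c|/2}\le k^{-|J'|}$.
\end{itemize}
It follows that
\[
\sum_{c\in\calC(S)}2^{-|U_c|/2}\le2^d(k+1)^b(1+1/k)^{kd}\le(2e)^d(k+1)^b=:N.
\]
H\"older's inequality and Fact~\ref{fact:basic}(ii) now give
\[
q_S^{3/2}
\le\Bigl(\sum_{c\in\calC(S)}p_c2^{|U_c|/2}\Bigr)^{1/2}
   \sum_{c\in\calC(S)}p_c2^{-|U_c|/4}
\le\sqrt N\sum_{c\in\calC(S)}p_c2^{-|U_c|/4}.
\]
By Lemma~\ref{lem:derivative}, and Lemma~\ref{lem:kraft} with $\theta=1/4$,
\[
\sum_{S\in\calS}|\wh g(S)|^{3/2}\le12^d\sqrt N=2^{O((w+k\log^2k)\log(1/\eps))},
\]
where we used $\log m=O(k\log k)$. Fact~\ref{fact:threshold} finishes the proof.
\end{proof}

Theorem~\ref{thm:small} follows by Fact~\ref{fact:width}, since its hypothesis
gives $k\log^2k=O(\log s)$.

\begin{remark}
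Lemma~\ref{lem:localtail} also gives the sharper form of Theorem~\ref{thm:main}
noted in~\cite{Ghe26}. The DNF $f'$ of Fact~\ref{fact:width} has read at most
$s$ and mentions at most $2s^2\ln(8/\eps)$ variables. Let $B$ be the set of
these variables, $m=2s^2$ and $\delta=\eps/8$. The proof of
Theorem~\ref{thm:main-width} then works for $f'$ with
$d=O(\log(2s)\log(1/\eps))$, and yields
$(2s)^{O(\log\log(k+3)\log(1/\eps))}$ coefficients.
\end{remark}

\section{Conclusion}

We close with an open problem and a limitation of the method.

\subsection{An open problem}

Can identity~\eqref{eq:identity} give an equally short proof of Mansour's
conjecture for read up to $s^{O(1/\log\log s)}$, the range
of~\cite{WP26,GS26}? Our argument stops at $\tilde\Theta(\log s)$ because the
double count $k|U_c|\ge t|J'|$ says very little once the read exceeds the width.

\subsection{Can the dependence on the read be removed?}

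It cannot be removed from Lemma~\ref{lem:moment}. Parity on $\ell$ variables has
a DNF of read $k=2^{\ell-1}$, and for this DNF $q_S\ge\|D_Sg\|_1=1/2$ for all
$S\subseteq[\ell]$. An inequality $\sum_S\rho^{|S|}q_S^{1+\theta}\le1$ with
$\theta\le1$ therefore forces $(1+\rho)^\ell\le4$, and so $\rho=O(1/\log k)$.
Yet $g$ has only two nonzero Fourier coefficients. The loss occurs in the bound
$|\wh g(S)|\le\|D_Sg\|_1$, which suggests that progress on Mansour's conjecture
along these lines will have to use the signs of the derivatives.

\end{document}
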